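\documentclass[a4paper]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ub}[1]{\underline{#1}}

\begin{document}

\begin{frontmatter}

\title{On $R$-sequenceability of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Ringel's sequencing problem for solvable groups: a non-trivial finite solvable group is $R$-sequenceable if and only if its Sylow $2$-subgroups are trivial or non-cyclic and it is not the quaternion group of order $8$. In particular, every group of odd order is $R$-sequenceable. Previously this was known for abelian groups, for sufficiently large groups, for groups of order coprime with $30$, and for some further families. The proof builds a permutation with distinct labels and two cycles on the complement of a subgroup, and joins it to an $R$-sequence of the subgroup by changing a few arcs. The subgroup need not be normal, which allows the induction to pass through quotients that have no orthomorphisms.
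\end{abstract}
\begin{keyword}
$R$-Sequenceability \sep Solvable Groups \sep Groups of Odd Order \sep Orthomorphisms \sep Group sequencing

\textit{MSC 2020:} 20D60, 05B15, 05C25, 20D10
\end{keyword}
\end{frontmatter}

\section{Introduction}
Let $G$ be a finite group of order $n$. An \textit{$R$-sequence} for $G$ is a cyclic ordering $g_1,\ldots,g_{n-1}$ of $G\setminus\{1\}$ for which
\[
g_1^{-1}g_2,\quad g_2^{-1}g_3,\quad\ldots,\quad g_{n-1}^{-1}g_1
\]
is again an ordering of $G\setminus\{1\}$, and $G$ is \textit{$R$-sequenceable} if it has one. For instance, $1,3,2,6,4,5$ is an $R$-sequence for $\Z_7$, with differences $2,6,4,5,1,3$.

Ringel \cite{ringel} asked which groups are $R$-sequenceable; the history of the question can be found in \cite{ollis}. An \textit{orthomorphism} of $G$ is a permutation $\theta$ such that $x\mapsto x^{-1}\theta(x)$ is a permutation too, so an $R$-sequence is an orthomorphism that fixes $1$ and has only one other cycle. Call a group \textit{admissible} if its Sylow $2$-subgroups are trivial or non-cyclic. Hall and Paige \cite{hp} showed that only admissible groups have orthomorphisms. For abelian groups there is no other obstruction. The proof of this was started by Friedlander, Gordon and Miller \cite{fgm} and completed by Alspach, Kreher and Pastine.

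\begin{theorem}[\cite{akp}]\label{abelian}
Every admissible abelian group of order at least $3$ is $R$-sequenceable.
\end{theorem}

For non-abelian groups we have the following.

\begin{theorem}\label{known}
\begin{enumerate}
\item The dihedral group $D_{2n}$ of order $2n$ is $R$-sequenceable exactly when $n$ is even, and the dicyclic group $Q_{4n}$ exactly when $n$ is even and $n\geq4$ (\cite{keedwell,wl}).
\item The non-abelian groups of order $27$, or of order $pq$ with $p,q$ odd primes, are $R$-sequenceable (see \cite{keedwell,ollis,wl}).
\item Every sufficiently large admissible group is $R$-sequenceable (M\"uyesser and Pokrovskiy \cite{mp}).
\end{enumerate}
\end{theorem}

The last result is probabilistic and does not identify the exceptions. For example, Bors and Wang \cite[Question 5.3.8]{bw} asked whether all semidihedral and modular $2$-groups are $R$-sequenceable. A recent account of what is known, including results on direct products, is given in \cite{jav}.

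The known inductive constructions use \textit{$R^*$-sequences}, which are $R$-sequences with consecutive terms $r,s,t$ such that $s=rt$.

\begin{lemma}[\cite{fgm}]\label{cyclic}
If $n>5$ is odd, then $\Z_n$ has an $R^*$-sequence.
\end{lemma}

The work closest to ours is that of Pastine and Soldera Ruiz \cite{ps}. They speak of an \textit{$R^{**}$-sequence} when $\langle r,t\rangle$ is also cyclic. Their Quotient-Normal Gadget lifts such a sequence from $G/N$ to a group $G$ of odd order, under a hypothesis on products of orthomorphisms of $N$, and it has the following consequence.

\begin{theorem}[\cite{ps}]\label{psthm}
Groups of order coprime with $30$ are $R$-sequenceable, and so are nilpotent groups whose order is coprime with $6$ and is not a power of $5$.
\end{theorem}

They leave open the other groups of odd order, and propose solvable groups of even order as a further problem. In this article we settle both.

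\begin{theorem}\label{main}
A non-trivial finite solvable group is $R$-sequenceable if and only if it is admissible and not isomorphic to $Q_8$.
\end{theorem}

This includes the groups in the question of Bors and Wang. As groups of odd order are solvable \cite{ft}, it also yields the following.

\begin{corollary}\label{odd}
Every non-trivial group of odd order is $R$-sequenceable.
\end{corollary}

Section \ref{sec:prelim} contains the definitions and the statements of our three constructions. Section \ref{sec:tools} develops the tools that they share, and Sections \ref{sec:normal}--\ref{sec:three} prove them. Section \ref{sec:marked} lists the sequences from which the induction starts, and Section \ref{sec:main} carries out the induction. In Section \ref{sec:conclusions} we discuss what remains open.

\section{Preliminaries}\label{sec:prelim}
All groups are finite. We regard a permutation $\theta$ of a subset of $G$ as a directed graph with arcs $x\to\theta(x)$. The \textit{label} of an arc $x\to y$ is $x^{-1}y$. It does not change when both ends are multiplied on the left by the same element. Fixed points are counted as cycles.

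Our first ingredient is an orthomorphism with a subgroup left out.

\begin{definition}
Let $H<G$. A \textit{frame} for $(G,H)$ is a permutation of $G\setminus H$ in which every element of $G\setminus H$ is the label of exactly one arc. A frame is \textit{marked} if it is a single cycle with three distinct consecutive terms $r,s,t$ such that either
\begin{enumerate}
\item[(M1)] $s=rt$ and $\langle r,t\rangle$ is cyclic, or
\item[(M2)] $s^{-1}r\to s^{-1}t$ is an arc.
\end{enumerate}
\end{definition}

A marked frame for $(G,1)$ is an $R$-sequence, and (M1) is then the $R^{**}$-condition of \cite{ps}. The next lemma is proved in Section \ref{sec:marked}.

\begin{lemma}\label{marked}
\begin{enumerate}[(a)]
\item The pair $(G,1)$ has a marked frame if $G$ is $\Z_n$ with $n>5$ odd, $\Z_2^2$, $\Z_2^3$, $\Z_4\times\Z_2$, $\Z_8\times\Z_2$, the modular group $M_{16}$, a dihedral or semidihedral $2$-group, or $Q_{8m}$ with $m\geq2$.
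\item The pairs $(\Z_8,\Z_2)$, $(Q_{12},\Z_2)$ and $(D_{18},D_6)$ have marked frames.
\item The groups $\Z_3\times Q_8$ and $\SL_2(3)$ are $R$-sequenceable.
\end{enumerate}
\end{lemma}

Our second ingredient concerns products of orthomorphisms. The constructions in \cite{akp,ps} use products with one cycle, whereas we mostly need two.

\begin{definition}
A group is \textit{$\ell$-flexible} if some product of $\ell$ of its orthomorphisms has exactly two cycles.
\end{definition}

\begin{lemma}\label{flex}
Let $\ell\geq1$.
\begin{enumerate}[(a)]
\item A group $N$ is $\ell$-flexible if it is $R$-sequenceable and $|N|>3$, if $N\cong\Z_3$ and $\ell$ is odd, or if $N\cong Q_8$ and $\ell$ is even. When $|N|$ is even, the $\ell$ orthomorphisms can be chosen to fix $1$.
\item If $|N|$ is odd and $\ell$ is even, some product of $\ell$ orthomorphisms of $N$ is a single cycle.
\end{enumerate}
\end{lemma}

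We can now state the constructions. The first one plays the role of the Quotient-Normal Gadget.

\begin{theorem}[Normal Gadget]\label{normal}
Let $N$ be normal in $G$, let $1\neq N\leq H<G$, and let $H$ be $R$-sequenceable. Then $G$ is $R$-sequenceable in each of the following cases.
\begin{enumerate}[(a)]
\item The pair $(G/N,H/N)$ has a marked frame of length $\ell$, and $N$ is $\ell$-flexible.
\item $H=N$, $|N|>3$, and $G/N$ is $\Z_5$, $\Z_3^2$ or $Q_8$.
\end{enumerate}
\end{theorem}

The second applies to affine quotients, whether or not they are admissible.

\begin{theorem}[Affine Gadget]\label{affine}
Let $G/L=W\rtimes C$, where $L\neq1$, $W$ is elementary abelian and $C\leq\GL(W)$. Suppose that the preimage $H$ of $C$ is $R$-sequenceable. Then $G$ is $R$-sequenceable in each of the following cases.
\begin{enumerate}[(a)]
\item $|W|>3$ is odd, $|C|$ is even, and there is an $\omega\in\GL(W)$ that permutes $W\setminus\{0\}$ in a single cycle, with $\omega-c$ invertible for all $c\in C$.
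\item $W=\F_q$, $C\leq\F_q^*$ and $|C|\geq3$.
\item $W=\F_4$ and $C=\GL_2(2)$, so that $G/L\cong S_4$.
\end{enumerate}
\end{theorem}

The third deals with the subgroups of index $3$ that the first two do not reach.

\begin{theorem}[Index Three Gadget]\label{three}
Let $K$ be a normal subgroup of odd order of $G$, possibly trivial, and let $H\geq K$ be an $R$-sequenceable subgroup. Write $\bar G=G/K$ and $\bar H=H/K$. Then $G$ is $R$-sequenceable in each of the following cases.
\begin{enumerate}[(a)]
\item $\bar G$ is non-abelian of order $27$, or $\bar G=\F_q\rtimes\Z_3$ with $q$ odd and $\Z_3\leq\F_q^*$; and $\bar H$ is an elementary abelian normal subgroup of index $3$.
\item $\bar G/Z\cong A_4$ for a central $2$-subgroup $Z$; and $\bar H$ is the Sylow $2$-subgroup, which is $R$-sequenceable or isomorphic to $Q_8$.
\item $\bar G/Z\cong S_4$ for a central subgroup $Z$, the normal four-group of $S_4$ has preimage $\Z_2^2$ or $Q_8$ in $\bar G$; and $\bar H$ is a Sylow $2$-subgroup.
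\end{enumerate}
\end{theorem}

\section{Joining and lifting cycles}\label{sec:tools}
To \textit{switch} two arcs is to exchange their heads. If the arcs lie on different cycles, this joins the two cycles into one.

\begin{lemma}\label{join}
Let $H<G$ be $R$-sequenceable, and suppose that $(G,H)$ has a frame with exactly two cycles. Then $G$ is $R$-sequenceable if one of the following holds.
\begin{enumerate}
\item[(J1)] There are commuting $g,h\in G$ and elements $x,y\in H$ such that $ghx\to gy$ and $gx\to h^{-1}y$ are arcs on different cycles.
\item[(J2)] There are arcs $x_1\to y_1$ and $x_2\to y_2$ on different cycles, and a $u\in G$, such that $y_1,x_2\in uH$ and $u^{-1}x_1\to u^{-1}y_2$ is an arc.
\end{enumerate}
\end{lemma}
\begin{proof}
Under (J2), put $x=u^{-1}x_2$ and $y=u^{-1}y_1$. In both cases $x$ and $y$ are distinct elements of $H$. An $R$-sequence for $H$ has an arc with label $x^{-1}y$, so one of its left translates contains $x\to y$. This translate and the frame form an orthomorphism of $G$ with one loop and three other cycles. It suffices to join the three cycles while keeping the set of labels, since a left translation then moves the loop to $1$.

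Under (J1), replace
\[
x\to y,\quad ghx\to gy,\quad gx\to h^{-1}y
\qquad\text{by}\qquad
gx\to gy,\quad x\to h^{-1}y,\quad ghx\to y.
\]
The labels agree in the order written. The heads of three arcs on different cycles have been permuted cyclically, so the cycles are joined.

Under (J2) we have $u\neq1$, so $u^{-1}x_1\to u^{-1}y_2$ differs from the other two arcs. Switch $x_1\to y_1$ with $x_2\to y_2$, and then switch $u^{-1}x_1\to u^{-1}y_2$ with $u^{-1}x_2\to u^{-1}y_1$. Each switch joins two cycles, and creates the two labels that the other one removes.
\end{proof}

Next we recall the usual way of lifting orthomorphisms (see \cite{hp,akp,ps}), in a form that does not require normality. Let $N\leq G$, and let $X_1,\ldots,X_\ell$ be distinct right cosets of $N$, with indices modulo $\ell$. Choose representatives $g_i\in X_i$ and orthomorphisms $\alpha_i$ of $N$. The \textit{lift} of the cycle $(X_1,\ldots,X_\ell)$ has the arcs
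\[
ng_i\to\alpha_i(n)g_{i+1}\qquad(n\in N,\ 1\leq i\leq\ell).
\]
It has three properties.
\begin{enumerate}
\item[(L1)] The labels of the arcs leaving $X_i$ run once through $X_i^{-1}X_{i+1}=g_i^{-1}Ng_{i+1}$. Hence, if $N$ is normal, lifting every cycle of a frame for $(G/N,H/N)$ gives a frame for $(G,H)$, and likewise for orthomorphisms.
\item[(L2)] The cycles of the lift correspond to those of $\alpha_\ell\cdots\alpha_1$. Each of them meets every $X_i$, and the partition that they induce on $X_i$ does not depend on the $g_j$ with $j\neq i$.
\item[(L3)] Given the $\alpha_i$ and one representative, we may prescribe one arc from $X_i$ to $X_{i+1}$ for all but one value of $i$. Indeed, such an arc determines each of $g_i,g_{i+1}$ from the other.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{flex}]
The inverse of an orthomorphism is an orthomorphism, so a product can always be lengthened by two factors. Thus we may assume $\ell\leq2$. If $\theta$ is an $R$-sequence then $\theta$ has two cycles, and so does $\theta^2$ when $|N|$ is even. For $Q_8$, the permutations
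\begin{equation}\label{q8}
\theta_1=(i,-i,j,-k)(-j,-1,k),\qquad\theta_2=(i,-j,j,k)(-1,-i,-k)
\end{equation}
are orthomorphisms, and $\theta_2\theta_1=(-1,i,-k,-j,-i,k,j)$.

It remains to consider $\ell=2$ and $|N|>1$ odd. By solvability, $N$ has a normal subgroup $M$ of prime index $p$. Lift the orthomorphisms $v\mapsto-v$ and $v\mapsto1-v$ of $N/M\cong\Z_p$, using the same representatives. The product of the lifts permutes the cosets cyclically, and its $p$-th power acts on $M$ as a product of $2p$ freely chosen orthomorphisms. So any number of cycles that can be attained in $M$ can be attained in $N$. Starting from the trivial group, this proves (b).

It also reduces (a) to the groups $\Z_p$ with $p\geq5$, $\Z_3^2$ and $\Z_9$, as every other group of odd order greater than $3$ has such an $M$ with $|M|>3$. In a field of odd order at least $5$, use multiplication by $\omega^2$ and by $\omega^{-1}$, with $\omega$ primitive. In $\Z_9$, the orthomorphism $(1,4,2,3,7,6,8,5)$ followed by $v\mapsto-v$ gives $(1,5,8,4,7,3,2,6)$.
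\end{proof}

\section{Proof of Theorem \ref{normal}}\label{sec:normal}
\textbf{Case (a).} Lift the marked frame to a frame for $(G,H)$ with two cycles.

If (M1) holds, choose $g$ in the coset $s$ and $h$ in the coset $t^{-1}$ to be powers of a single element. Fix the representative of $s$, and take $x,y\in N$ with $gx$ and $gy$ on different cycles. As $\ell\geq3$, (L2) and (L3) let us prescribe the arcs $ghx\to gy$ and $gx\to h^{-1}y$. This is (J1).

If (M2) holds, take any arcs $x_1\to y_1$ over $r\to s$ and $x_2\to y_2$ over $s\to t$ that lie on different cycles. The arc with label $x_1^{-1}y_2$ lies over the arc with label $r^{-1}t$, which is $s^{-1}r\to s^{-1}t$. It therefore equals $u^{-1}x_1\to u^{-1}y_2$ for some $u$ in the coset $s$. This is (J2).

\medskip
\textbf{Case (b), with $G/N\cong\Z_5$.} By Lemma \ref{flex}, $N$ is $\ell$-flexible for every $\ell$. Take $g\notin N$ and lift $(Ng,Ng^2,Ng^4,Ng^3)$ with two cycles. As above, take $x,y\in N$ with $g^4x$ and $g^4y$ on different cycles, and prescribe
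\[
gx\to g^2y,\qquad g^2x\to g^4y,\qquad g^4x\to g^3y.
\]
On $N$, put a translate of an $R$-sequence that contains $x\to y$. Switch $x\to y$ with the first prescribed arc, and the second with the third. This joins the three cycles. Both before and after, the four labels are $x^{-1}g^iy$ for $i=-1,0,1,2$.

\medskip
\textbf{Case (b), with $G/N\cong\Z_3^2$ or $Q_8$.} We use the frames for $(G/N,1)$ with cycles
\[
\begin{array}{lll}
\Z_3^2: & D=(21,11,12,22), & D'=(10,01,20,02),\\
Q_8: & D=(i,-i,j,-k), & D'=(-j,-1,k).
\end{array}
\]
Write $D=(r,s,t,w)$, and let $r',s',t'$ be the first three terms of $D'$. In both groups $s^{-1}r\to s^{-1}t$ is an arc of $D'$, and $s'^{-1}r'\to s'^{-1}t'$ is the arc $t\to w$. Lift each of $D$ and $D'$ with two cycles. We will apply the switches of (J2) twice.

Choose $x_1'\to y_1'$ over $r'\to s'$ and $x_2'\to y_2'$ over $s'\to t'$ on different cycles. One of the cycles over $D$ meets the coset $s$ in at least three elements (for $|N|=4$, use orthomorphisms fixing $1$). Choose $x_2\to y_2$ over $s\to t$ on the other cycle. Then choose $x_1\to y_1$ over $r\to s$ on the former cycle, so that
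\begin{itemize}
\item $x_2^{-1}y_1\neq x_2'^{-1}y_1'$, and
\item the arc with label $x_1^{-1}y_2$ is neither $x_1'\to y_1'$ nor $x_2'\to y_2'$.
\end{itemize}
This is possible because each condition excludes at most one choice.

As in case (a), the arc with label $x_1^{-1}y_2$ is $u^{-1}x_1\to u^{-1}y_2$ with $u\in s$. On $N$, put a translate of an $R$-sequence that contains $u^{-1}x_2\to u^{-1}y_1$. Its arc with label $x_2'^{-1}y_1'$ is a different one, and has the form $u'^{-1}x_2'\to u'^{-1}y_1'$ with $u'\in s'$. Change the representative of $w$ so that $u'^{-1}x_1'\to u'^{-1}y_2'$ becomes an arc. This affects neither the arcs already chosen nor the way in which they are distributed among the cycles.

We now have eight distinct arcs, on which we perform the switches of (J2) for $u$ and for $u'$. The labels are preserved. Two of the switches join the cycles over $D$ and the cycles over $D'$, and the other two join the results to the cycle on $N$. \qed

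\section{Proof of Theorem \ref{affine}}\label{sec:affine}
The group $G$ acts on $W$ by affine maps, with kernel $L$, and $H$ is the stabilizer of $0$. Thus $x\in uH$ if and only if $x(0)=u(0)$. The right cosets of $H$ are the sets
\[
X_w=\{x\in G\mid x(w)=0\},\qquad w\in W.
\]
In each case we build a frame for $(G,H)$ with two cycles and verify (J2).

\medskip
\textbf{Case (a).} We have $X_w^{-1}X_{\omega w}=\{g\in G\mid g(\omega w)=w\}$. If $g$ acts as $v\mapsto cv+v_0$, the condition $g(\omega w)=w$ reads $(1-c\omega)w=v_0$. This has exactly one solution $w$, which is $0$ only when $g\in H$. By (L1), every lift of the cycle $(X_w,X_{\omega w},X_{\omega^2w},\ldots)$, $w\neq0$, is therefore a frame. By Lemma \ref{flex} we may use orthomorphisms of $H$ that fix $1$ and whose product has two cycles. The representatives then form one cycle of the frame, and all the other elements form the second.

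Take an involution $c\in C$ and a vector $p\neq0$ with $cp=-p$. Choose $x_1\in X_{\omega^{-1}p}$, $y_1\in X_p$ and $y_2\in X_{\omega p}$ that act as
\[
x_1(v)=c(v-\omega^{-1}p),\qquad y_1(v)=v-p,\qquad y_2(v)=c(v-\omega p),
\]
and let $x_2=ny_1$ with $1\neq n\in L$. Make $y_1$ the representative of $X_p$, and prescribe the arcs $x_1\to y_1$ and $x_2\to y_2$. They lie on different cycles.

Let $r=p+\omega^{-1}p$, which is non-zero as $|W|>3$. Since $x_1(r)=-p=y_2(\omega r)$, the label $x_1^{-1}y_2$ belongs to an arc whose tail $x_3$ lies in $X_r$. For $u=x_1x_3^{-1}$, this arc is $u^{-1}x_1\to u^{-1}y_2$, and
\[
u(0)=x_1(r)=-p=y_1(0)=x_2(0).
\]
So (J2) holds.

\medskip
\textbf{Cases (b) and (c).} We adapt the way in which Hall and Paige \cite{hp} extend a complete mapping from a subgroup. Here $W=\F_q$ with $q\geq4$. Take a primitive element $\omega\neq2$ and put $\mu=2-\omega$. Then $\mu\neq0,1$ and $\omega\mu\neq1$. Let $\theta$ be an $R$-sequence for $H$. As $1\neq L\neq H$, there is a $b\in H\setminus L$ with $\theta(b)\in L$.

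We need scalars $\lambda_d\in\F_q\setminus\{0,1\}$ for $d\in H$, depending only on $dL$, with the following property. For $h\in H$ and $d=h^{-1}\theta(h)$, the map $h\lambda_dh^{-1}$ of $W$ is multiplication by a scalar $\mu_h$, and
\begin{equation}\label{mu}
\mu_1=\omega,\qquad\mu_b=\mu,\qquad\prod_{h\in H}\mu_h=1.
\end{equation}
In case (b) we have $\mu_h=\lambda_d$. Set $\lambda_1=\omega$ and $\lambda_{b^{-1}}=\mu$, and choose the other $|C|-2$ values with product $(\omega\mu)^{-1}$. This can be done because, in a group of order at least $3$, a non-identity element is a product of any positive number of non-identity elements. In case (c), let $\sgn$ be the sign character of $C\cong S_3$ and set $\lambda_d=\omega^{\sgn d}$. Then $\mu_h=\omega^{\sgn\theta(h)}$ and $\mu=\omega$, so \eqref{mu} holds again.

For $v\neq0$, fix an element $t_v\in G$ that acts as translation by $v$. Every element of $G\setminus H$ is uniquely of the form $ht_v$ with $h\in H$. Consider the permutation with arcs
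\[
ht_v\to\theta(h)t_{v'},\qquad\text{where } d=h^{-1}\theta(h)\text{ and }v'=d^{-1}(\lambda_dv).
\]
The label $t_v^{-1}dt_{v'}$ of this arc acts as
\begin{equation}\label{label}
\xi\mapsto d(\xi)+(\lambda_d-1)v.
\end{equation}
Hence it lies outside $H$, and it determines in turn $dL$, $v$, $v'$, $d$ and $h$. So we have a frame.

Give $x=ht_v$ the coordinates $(h,w)$, where $w=x(0)=h(v)$. The arcs become
\[
(h,w)\to(\theta(h),\mu_hw).
\]
The elements with $h=1$ form one cycle. Going once around $H\setminus\{1\}$ multiplies $w$ by $\omega^{-1}$, by \eqref{mu}, so the elements with $h\neq1$ form a second cycle.

Let $x_1=bt_k$ with $b(k)=\mu^{-1}$, and let $y_1$ be its successor. Let $x_2\to y_2$ be the arc $t_1\to t_\omega$. Then $y_1(0)=x_2(0)=1$. The element $x_1^{-1}y_2$ acts as $\xi\mapsto b^{-1}(\xi)+b^{-1}(\omega-\mu^{-1})$, so it is the label of an arc, with tail $x_3=ht_v$, say. Comparison with \eqref{label} gives $dL=b^{-1}L$, so that $b\lambda_db^{-1}=\mu$, and
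\[
(\mu-1)\,b(v)=\omega-\mu^{-1}=-\frac{(\mu-1)^2}{\mu}.
\]
Thus $b(v)=\mu^{-1}-1$. For $u=x_1x_3^{-1}$ we get $u(0)=x_1(-v)=b(k-v)=1$, and (J2) holds. \qed

\section{Proof of Theorem \ref{three}}\label{sec:three}
It suffices to find a frame for $(\bar G,\bar H)$ with two cycles, both of even length, and elements $g\in\bar G$ and $x\in\bar H$ such that
\begin{equation}\label{link}
g^2x\to g\quad\text{and}\quad gx\to g^{-1}\quad\text{are arcs on different cycles.}
\end{equation}
Indeed, by Lemma \ref{flex}(b) each of the two cycles lifts to a single cycle in $G$. By (L3) we can make \eqref{link} hold for preimages of $g$ and $x$, and this is (J1) with $h=g$ and $y=1$.

\medskip
\textbf{Cases (a) and (b).} Write $N=\bar H$. We look for $g\notin N$, an element $e\in N\setminus\{1\}$, and orthomorphisms $\alpha,\beta$ of $N$ fixing $1$, such that $\beta\alpha$ has two cycles and
\begin{equation}\label{line}
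\alpha(e)=(geg^2)^{-1}.
\end{equation}
Given these, put $x=g^{-1}eg$ and lift the cycle $(Ng,Ng^2)$ using $\alpha,\beta$ and the representatives $g,g^2x$. One cycle of the lift is $(g,g^2x)$. The other contains the arc from $eg=gx$ to $\alpha(e)g^2x=g^{-1}$, as required.

If $\bar G=\F_q\rtimes\Z_3$, let $g$ have order $3$ and act as the scalar $\zeta$. Take the scalars $\alpha=-\zeta$ and $\beta=\omega/\alpha$, where $\omega\neq\alpha$ is primitive. Then \eqref{line} holds for every $e$.

If $|\bar G|=27$, take any $g\notin N$ and a non-central $e\in N$. In additive notation $geg^2=e+c+g^3$, where $c=geg^{-1}-e\neq0$, and both $c$ and $g^3$ are central. After replacing $e$ by $-e$ if necessary, we have $c+g^3\neq0$. Then $e$ and $-geg^2$ form a basis of $N$. Identify $N$ with $\F_9$ so that this basis becomes $1,\omega$ with $\omega$ primitive, and take $\alpha=\omega$ and $\beta=\omega^2$.

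In case (b), take $g$ of order $3$ and take $\alpha,\beta$ from Lemma \ref{flex}. Exactly $3|Z|$ arcs of $\alpha$ have their label outside $Z$, and at most $2|Z|$ arcs have an end in $Z$. So some arc $e\to\alpha(e)$ joins two different non-trivial cosets of $Z$. Conjugation by $g$ permutes the three non-trivial cosets cyclically. Hence, after inverting $\alpha$ and $\beta$ and reversing this arc if necessary, we have $\alpha(e)\in geg^{-1}Z=(geg^2)^{-1}Z$. Replacing $g$ by $gz$ with $z\in Z$ multiplies $geg^2$ by $z^3$, so a suitable $z$ gives \eqref{line}.

\medskip
\textbf{Case (c).} Let $N$ be the preimage of the normal four-group, so that $\bar G/N\cong S_3$ and $|Z|\leq2$. Let $g$ have order $3$, let $t\in\bar H$ map to a transposition of $S_4$, and put $z=t^2\in Z$. There are an orthomorphism $\alpha$ of $N$ fixing $1$, and an $e\in N\setminus\{1,z\}$, with
\[
\alpha(e)=ge^{-1}g^{-1}\alpha(z).
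\]
If $N\cong\Z_2^2$, let $\alpha$ be conjugation by $g$. If $N\cong Q_8$, name its elements so that $gig^{-1}=j$ and $gjg^{-1}=k$, and take $\alpha=\theta_1$ from \eqref{q8}, with $e=j$ if $z=1$ and $e=i$ if $z=-1$.

Put $x=g^{-1}eg$, and let $\beta,\beta'$ be orthomorphisms of $N$ fixing $1$ whose product has two cycles. The cycle $(Ng,Ng^2,Ntg^2,Ntg)$ is a frame for $(\bar G/N,\bar H/N)$. Lift it using $\alpha,\alpha^{-1},\beta,\beta'$ and the representatives
\[
g,\qquad\alpha(z)^{-1}g^2x,\qquad ztg^2x,\qquad ztg.
\]
The lift has two cycles, one of which consists of the representatives. It contains the paths
\[
zg\to g^2x\to tg^2x\qquad\text{and}\qquad ztg^2x\to ztg\to g.
\]
Exchange their middle vertices. Each of the four new arcs is a left translate, by $t$ or $t^{-1}$, of a different old one. So we still have a frame with the same cycle lengths, and it now contains $g^2x\to g$. The arc from $eg=gx$ to $\alpha(e)\alpha(z)^{-1}g^2x=g^{-1}$ is untouched because $e\neq z$, and it is not on the cycle through $g$ because $e\neq1$. This gives \eqref{link}. \qed

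\section{Proof of Lemma \ref{marked}}\label{sec:marked}
For odd cyclic groups, (M1) is Lemma \ref{cyclic}. In $\F_4$ and $\F_8$, the powers $1,\omega,\omega^2,\ldots$ of a primitive element satisfy (M2), since $1+\omega\to\omega+\omega^2$ is an arc. For $(\Z_8,\Z_2)$, the cycle $(2,3,1,6,5,7)$ has labels $1,6,5,7,2,3$ and satisfies (M1).

Apart from $\SL_2(3)$, the remaining groups have the form
\[
\Gamma(n,\kappa,\varepsilon)=\langle a,b\mid a^n=1,\ b^2=a^\varepsilon,\ b^{-1}ab=a^\kappa\rangle,\qquad\varepsilon\in\{0,n/2\}.
\]
We write $i$ for $a^i$ and $\ub{i}$ for $ba^i$. The \textit{straight} arcs $i\to j$ and $\ub{i}\to\ub{j}$ have label $j-i$. The \textit{cross} arcs $i\to\ub{j}$ and $\ub{i}\to j$ have labels $\ub{j-\kappa i}$ and $\ub{j-\kappa i+\varepsilon}$, respectively.

\medskip
\textbf{Small groups.} In the following table each frame is printed above its labels, and $r,s,t$ are its first three terms.
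\[
\begin{array}{llll}
G&H&\text{frame and labels}&\text{mark}\\\hline
\Z_4\times\Z_2=\Gamma(4,1,0)&1&\ub1,\ub2,\ub0,3,2,\ub3,1&\text{(M2)}\\
&&1,2,\ub3,3,\ub1,\ub2,\ub0\\[3pt]
D_8=\Gamma(4,-1,0)&1&\ub1,\ub2,\ub0,3,2,\ub3,1&\text{(M2)}\\
&&1,2,\ub3,3,\ub1,\ub0,\ub2\\[3pt]
\Z_8\times\Z_2=\Gamma(8,1,0)&1&2,3,1,\ub3,\ub5,6,5,\ub2,\ub7,7,\ub6,\ub1,4,\ub0,\ub4&\text{(M1)}\\
&&1,6,\ub2,2,\ub1,7,\ub5,5,\ub0,\ub7,3,\ub3,\ub4,4,\ub6\\[3pt]
M_{16}=\Gamma(8,5,0)&1&2,3,1,\ub3,6,\ub0,\ub4,4,\ub5,\ub2,5,7,\ub7,\ub6,\ub1&\text{(M1)}\\
&&1,6,\ub6,\ub7,\ub2,4,\ub0,\ub1,5,\ub3,2,\ub4,7,3,\ub5\\[3pt]
Q_{12}=\Gamma(6,-1,3)&\langle a^3\rangle&5,\ub3,\ub4,4,\ub0,\ub2,\ub1,2,\ub5,1&\text{(M2)}\\
&&\ub2,1,\ub5,\ub4,2,5,\ub0,\ub1,\ub3,4\\[3pt]
D_{18}=\Gamma(9,-1,0)&\langle a^3,b\rangle&2,1,8,\ub2,\ub7,7,\ub4,4,5,\ub8,\ub1,\ub5&\text{(M1)}\\
&&8,7,\ub1,5,\ub5,\ub2,\ub8,1,\ub4,2,4,\ub7
\end{array}
\]
An $R$-sequence for $\Z_3\times Q_8=\Gamma(12,7,6)$, followed by its labels, is
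\begin{gather*}
4,8,\ub9,9,\ub{10},10,\ub7,\ub3,\ub8,6,\ub{11},\ub6,2,5,3,\ub0,\ub2,\ub1,11,\ub4,\ub5,1,7;\\
4,\ub1,\ub0,\ub7,\ub6,\ub9,8,5,\ub4,\ub5,7,\ub2,3,10,\ub3,2,11,\ub{10},\ub{11},1,\ub8,6,9.
\end{gather*}
In $\SL_2(3)=Q_8\rtimes\langle g\rangle$, where $g^3=1$, $gig^{-1}=j$ and $gjg^{-1}=k$, write $x_c$ for $xg^c$. Then
\begin{multline*}
-1_1,-1_2,i_0,k_0,j_0,j_2,-k_1,i_2,j_1,-i_1,k_1,-k_0,\\
-i_2,-j_0,k_2,-i_0,-j_2,1_2,-1_0,-j_1,-k_2,i_1,1_1
\end{multline*}
is an $R$-sequence, with labels
\begin{multline*}
1_1,-j_1,j_0,i_0,1_2,j_2,i_1,-i_2,-j_0,-i_0,-1_2,-j_2,\\
-i_1,i_2,k_1,-k_2,k_0,-1_1,j_1,-k_1,k_2,-k_0,-1_0.
\end{multline*}

For the infinite families let $n=4m$ with $m\geq2$, and let $[x_i,y_i]_{c}^{d}$ stand for $x_c,y_c,\ldots,x_d,y_d$. We give a cycle with distinct labels that omits one element $f$, and consecutive terms $r,s,t$ such that $fs^{-1}r\to fs^{-1}t$ is an arc. Left multiplication by $f^{-1}$ then gives an $R$-sequence satisfying (M2).

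\medskip
\textbf{Dihedral and semidihedral groups.} Here $\varepsilon=0$, $m$ is even, and $\kappa=-1$ or $2m-1$. The cycle
\[
\ub{2m-1},\quad[\ub{4m-1-i},\,\ub{2m+i}]_0^{m-1},\quad[3m-1-i,\,3m+i]_0^{m-1},\quad[\ub{i},\,i]_0^{m-2},\quad[\ub{i},\,i+1]_{m-1}^{2m-2}
\]
omits only $f=a^{m-1}$. Its straight labels are $2m,-(2m-1),2m-2,\ldots,-1$ and $1,-2,\ldots,2m-1$, which are distinct modulo $4m$. For $\kappa=-1$ its cross labels are, in order, the $\ub{l}$ with
\[
l=2m-2;\qquad l=-1,0,\ldots,2m-3;\qquad l=2m-1,\ldots,4m-2,
\]
and these are distinct too. The tail of the arc with label $\ub{l}$ has an odd exponent exactly when $l\equiv2,3\pmod4$. Passing to $\kappa=2m-1$ adds $2m$ to these values of $l$ and fixes the others. As $4$ divides $2m$, the labels remain distinct. For the first three terms $r,s,t$, the required arc is $3m-1\to3m$.

\medskip
\textbf{Dicyclic groups.} In $Q_{8m}=\Gamma(4m,-1,2m)$, the cycle
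\begin{gather*}
[\ub{4m-1-i},\,\ub{2m+i}]_0^{m-2},\quad[\ub{m+i},\,i+1]_0^{m-2},\quad[3m-1-i,\,3m+i]_0^{m-2},\\
0,\quad4m-1,\quad\ub{3m-1},\quad2m,\quad\ub{3m},\quad[\ub{m-1-i},\,2m-1-i]_0^{m-1}
\end{gather*}
omits only $f=ba^{2m-1}$. Its straight labels are, in order,
\[
-(2m-1),2m-2,\ldots,-3;\quad-(2m-2);\quad2m;\quad1,-2,\ldots,2m-3;\quad2;\quad-1;\quad2m-1.
\]
Its cross labels $\ub{l}$ are as follows, with all ranges in steps of $2$.
\begin{itemize}
\item The second block gives $l=3m+1,\ldots,5m-3$ and $l=m+2,\ldots,3m-4$.
\item The three arcs from $4m-1$ to $\ub{3m}$ give $l=3m-2$, $3m-1$ and $m$.
\item The last block and the closing arc give $l=3m,\ldots,5m-2$ and $l=m-1,\ldots,3m-3$.
\end{itemize}
So all labels are distinct. For $(r,s,t)=(m-1,3m-1,3m)$, the required arc is $\ub{4m-1}\to\ub{2m}$. \qed

\section{Proof of Theorem \ref{main}}\label{sec:main}
The conditions are necessary by \cite{hp} and Theorem \ref{known}(1). For the converse we use three standard facts (see \cite[Chapters 5 and 10]{rob}).
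\begin{itemize}
\item A group with a cyclic Sylow $2$-subgroup has a normal $2$-complement.
\item A $2$-group with only one involution is cyclic or generalized quaternion.
\item A non-cyclic $2$-group with a cyclic subgroup of index $2$ is $\Z_n\times\Z_2$, modular, dihedral, semidihedral or generalized quaternion.
\end{itemize}
Call a group \textit{good} if it is non-trivial, solvable, admissible and not $Q_8$. Suppose that $G$ is a good group of least order that is not $R$-sequenceable. By Theorem \ref{abelian}, $G$ is non-abelian. Every smaller good group is $R$-sequenceable, and its flexibility is given by Lemma \ref{flex}.

\begin{Claim}\label{c1}
There is no normal subgroup $K$ of odd order such that $P=G/K$ is a non-trivial $2$-group.
\end{Claim}
\begin{proof}
Suppose that there is. Then $P$ is non-cyclic, and $K$ is trivial or good.

If $P\cong Q_8$, then $K\neq1$. For $|K|>3$, Theorem \ref{normal}(b) applies. For $|K|=3$, the group $G$ is $\Z_3\times Q_8$ or $Q_{24}$, and Lemma \ref{marked} applies.

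If $P$ appears in Lemma \ref{marked}(a), its marked frame has odd length. It is an $R$-sequence for $G$ when $K=1$, and otherwise Theorem \ref{normal}(a) applies with $H=N=K$.

Any other $P$ with a cyclic subgroup of index $2$ is $\Gamma(n,\kappa,0)$ with $n\geq16$ and $\kappa\in\{1,n/2+1\}$. The preimages $N$ of $\langle a^8,b\rangle$ and $H$ of $\langle a^4,b\rangle$ are good, $N$ is normal, and $(G/N,H/N)=(\Z_8,\Z_2)$. So Theorem \ref{normal}(a) applies.

In the remaining case, $P\not\cong\Z_2^3$ has no cyclic subgroup of index $2$. It suffices to find a non-cyclic subgroup of index $4$, other than $Q_8$, that contains the Frattini subgroup $\Phi$. Its preimage is then good with quotient $\Z_2^2$, and Theorem \ref{normal}(a) applies once more. If $\Phi=1$, any subgroup of index $4$ will do. If $\Phi\neq1$ and $|P:\Phi|\geq8$, take an involution in $\Phi\cap Z(P)$ and another involution $s\in P$. Then $\Phi\langle s\rangle$ contains a four-group and lies in a subgroup of index $4$.

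Finally, if $|P:\Phi|=4$ we take $\Phi$ itself. It is generated by squares, so if it were cyclic it would equal some $\langle x^2\rangle$, and $\langle x\rangle$ would have index $2$. If $|\Phi|=8$, it has a subgroup of order $4$ that is normal in $P$. The centralizer of that subgroup has index at most $2$ in $P$ and so contains $\Phi$. Hence $\Phi\not\cong Q_8$.
\end{proof}

Let $O$ be the smallest normal subgroup such that $G/O$ is a $2$-group. It has no subgroup of index $2$, so it is admissible. If $|G|$ is even, then $|O|$ is even by Claim \ref{c1}, and so $O$ has non-cyclic Sylow $2$-subgroups. In a quotient of $G$ with trivial or cyclic Sylow $2$-subgroups, the image of $O$ has odd order. We deduce the following.
\begin{enumerate}
\item[($*$)] If $G/L$ has trivial or cyclic Sylow $2$-subgroups, then every subgroup containing $L$ is admissible. If moreover $|G|$ is even, then $L$ has non-cyclic Sylow $2$-subgroups, and every subgroup properly containing $L$ is good.
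\end{enumerate}

\begin{Claim}\label{c2}
The group $G/G'$ is cyclic, and its odd part has order $1$ or $3$.
\end{Claim}
\begin{proof}
Otherwise some quotient $G/N$ is $\Z_2^2$, $\Z_3^2$, $\Z_9$, or $\Z_p$ with $p\geq5$ prime. In the first case $N\geq O$ is admissible and is not a $2$-group, so it is good and Theorem \ref{normal}(a) applies. In the other cases $N$ is non-trivial and admissible, so Theorem \ref{normal} applies unless $N$ is $\Z_3$ or $Q_8$.

If $N\cong\Z_3$, then $N$ is central. As $G$ is non-abelian, $|G|=27$, and Theorem \ref{three}(a) applies. If $N\cong Q_8$, let $T$ be a Sylow subgroup complementing $N$. Then $K=C_T(N)$ is central in $G$ and has index $1$ or $3$ in $T$. Index $1$ contradicts Claim \ref{c1}. So $|K|=3$ and $G/K\cong\SL_2(3)$, and Theorem \ref{three}(b) applies with $H\cong\Z_3\times Q_8$.
\end{proof}

Let $G'/M$ be a chief factor of $G$. The cyclic group $G/G'$ acts irreducibly on it, and non-trivially because $G/M$ is non-abelian. So $G'/M$ can be identified with a field $\F_q$ on which an element $g\in G/M$, mapping to a generator of $G/G'$, acts as a scalar other than $1$. As $g$ fixes no non-zero vector, $G/M=\F_q\rtimes\langle g\rangle$. Factoring out the kernel of the action of $\langle g\rangle$ gives
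\[
G/L=\F_q\rtimes C,\qquad1\neq C\leq\F_q^*.
\]

\begin{Claim}\label{c3}
We have $q=3$.
\end{Claim}
\begin{proof}
Let $H$ be the preimage of $C$, and suppose first that $q>3$ is odd. By ($*$), $H$ is good. If $|C|=2$, then $L\neq1$, and Theorem \ref{affine}(a) applies with a primitive element $\omega$. If $|C|\geq3$ and $L\neq1$, Theorem \ref{affine}(b) applies. If $L=1$, then $|C|$ is odd, so $|C|=3$ by Claim \ref{c2}, and Theorem \ref{three}(a) applies.

Now suppose that $q$ is even. Then $|C|=3$, so $q=4$ and $G/L\cong A_4$. If $L$ is non-trivial and admissible, then $H$ is good and Theorem \ref{affine}(b) applies. Otherwise $L$ has a normal $2$-complement $K$, and $Z=L/K$ is a cyclic $2$-group. As $\operatorname{Aut}(Z)$ is a $2$-group and $A_4$ has no subgroup of index $2$, the subgroup $Z$ is central in $G/K$. The Sylow $2$-subgroup of $G/K$ is good or $Q_8$, and the same holds for its preimage in $G$. So Theorem \ref{three}(b) applies unless that preimage is $Q_8$. In that case $G\cong\SL_2(3)$, contrary to Lemma \ref{marked}(c).
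\end{proof}

The next claim collects some quotients that $G$ cannot have. Let $\sigma$ denote the Frobenius automorphism of a finite field.

\begin{Claim}\label{c4}
No quotient of $G$ is $Q_{12}$, $D_{18}$, $\F_9\rtimes\{\pm1\}$ or $\F_9\rtimes\langle\sigma\rangle\cong S_3\times\Z_3$. For a prime $p\geq5$, no quotient is $D_{2p}$, or $\F_p^2\rtimes S_3$ with irreducible action.
\end{Claim}
\begin{proof}
All these groups have non-trivial cyclic Sylow $2$-subgroups, so ($*$) applies to the kernel. For $Q_{12}$ and $D_{18}$, use Theorem \ref{normal}(a). The frames in Lemma \ref{marked}(b) have even length, so a kernel isomorphic to $Q_8$ is allowed.

For the others we use Theorem \ref{affine}(a), and only have to find $\omega$. For $D_{2p}$, take a primitive root. The group $\F_5^2\rtimes S_3$ is $\F_{25}\rtimes\langle\zeta,\sigma\rangle$, where $\zeta$ is a scalar of order $3$. In this group and in the two groups on $\F_9$, the ratio $c(v)/v$ is a square for all $c$ in the complement and all $v\neq0$. So a primitive element works again.

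For $\F_p^2\rtimes S_3$ with $p\geq7$, consider the $p(p-1)$ matrices whose characteristic polynomial is that of a fixed primitive element of $\F_{p^2}$. None has an eigenvector, and for independent $v,v'$ exactly one maps $v$ to $v'$. Hence the number of these matrices $\omega$ with $\omega-c$ singular is at most the number of lines through $0$ not fixed by $c$. Summing over $c\in S_3$ excludes at most $3(p-1)+2(p+1)<p(p-1)$ matrices.
\end{proof}

By Claim \ref{c3}, $G/M=\Z_3\rtimes\langle g\rangle$. Since $Q_{12}$ and $S_3\times\Z_3$ are not quotients, the order of $g$ is divisible by neither $4$ nor $3$. Thus $|G/G'|=2$ and $G/M\cong S_3$. As $G$ is admissible, $M\neq1$. Let $M/M_1$ be a chief factor of $G$. It is an irreducible $\F_pS_3$-module for some prime $p$.

Suppose that the elements of order $3$ act trivially on it. Then $A=G'/M_1$ is abelian of order $3p$. For $t\in G\setminus G'$, the endomorphism $a\mapsto a^{-1}a^t$ of $A$ has image $(G/M_1)'=A$. So $t$ inverts $A$, and $|A|$ is odd. Hence $G/M_1$ is $D_{18}$ or $\F_9\rtimes\{\pm1\}$, or it has a quotient $D_{2p}$ with $p\geq5$. This contradicts Claim \ref{c4}.

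Therefore $p\neq3$, the module has dimension $2$, and the elements of order $3$ fix no non-zero vector. By the Frattini argument, the normalizer of a Sylow $3$-subgroup of $G/M_1$ complements $M/M_1$. So $G/M_1=\F_p^2\rtimes S_3$, and Claim \ref{c4} leaves only $G/M_1\cong S_4$. If the preimage of $S_3$ in $G$ is admissible, then it is good and $M_1\neq1$, so Theorem \ref{affine}(c) applies. Hence that preimage has cyclic Sylow $2$-subgroups. It follows that $M_1$ has a normal $2$-complement $K$, and that $Z=M_1/K$ is cyclic.

In $\bar G=G/K$, let $N$ be the preimage of the normal four-group of $S_4$, and let $y$ have order $3$. Then $\bar G'=N\langle y\rangle$, and this group centralizes $Z$ because $\operatorname{Aut}(Z)$ is abelian. The subgroup $[N,y]$ is the smallest normal subgroup of $\bar G'$ with nilpotent quotient, so it is normal in $\bar G$. The group $\bar G/[N,y]$ has a normal subgroup of order $3$, whose quotient is a $2$-group of order $2|N:[N,y]|$. As $|G/G'|=2$, this forces $N=[N,y]$. Thus $y$ has no non-trivial fixed point on $N/N'$, and so $Z\leq N'$.

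Since $N/Z\cong\Z_2^2$ and $Z$ is central in $N$, we have $|N'|\leq2$. So either $N\cong\Z_2^2$, or $N$ is non-abelian of order $8$ with an automorphism of order $3$, that is, $N\cong Q_8$. In both cases $Z$ is central in $\bar G$, and the preimage in $G$ of a Sylow $2$-subgroup of $\bar G$ is good. By Theorem \ref{three}(c), $G$ is $R$-sequenceable. This contradiction proves Theorem \ref{main}. \qed

\section{Conclusions}\label{sec:conclusions}
We have shown that $Q_8$ is the only non-trivial admissible solvable group without an $R$-sequence. The induction needs no special property of the $R$-sequence of the subgroup. In particular, unlike \cite{ps}, it does not keep track of the $R^{**}$-condition in the sequences that it produces.

We have not settled Ringel's problem for non-solvable groups. All of them are admissible, and by \cite{mp} only finitely many can fail to be $R$-sequenceable. We expect that none does. Theorems \ref{normal} and \ref{affine} do not assume solvability, and they suggest two next steps.
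\begin{itemize}
\item \textbf{Marked frames for simple groups.} A marked frame for $(S,1)$, with $S$ non-abelian simple, would make $S$ $R$-sequenceable. By Theorem \ref{normal}, it would do the same for every $G$ with $G/N\cong S$ and $N$ $R$-sequenceable.
\item \textbf{Normal subgroups of order $2$.} The group $\Z_2$ has no orthomorphisms, so our lifts do not pass through it. For solvable groups this was overcome by choosing other quotients and by explicit sequences. Groups such as $\SL_2(q)$, with $q\geq5$ odd, will need a further construction.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{akp} B. Alspach, D. L. Kreher and A. Pastine, The Friedlander--Gordon--Miller conjecture is true, \textit{Australas. J. Combin.} 67 (2017), 11--24.
\bibitem{bw} A. Bors and Q. Wang, Compositions and parities of complete mappings and of orthomorphisms, arXiv:2207.09642.
\bibitem{ft} W. Feit and J. G. Thompson, Solvability of groups of odd order, \textit{Pacific J. Math.} 13 (1963), 775--1029.
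\bibitem{fgm} R. J. Friedlander, B. Gordon and M. D. Miller, On a group sequencing problem of Ringel, \textit{Congr. Numer.} 21 (1978), 307--321.
\bibitem{hp} M. Hall and L. J. Paige, Complete mappings of finite groups, \textit{Pacific J. Math.} 5 (1955), 541--549.
\bibitem{jav} M. Javaheri, Partial sequencings and other combinatorial aspects of large groups, arXiv:2511.19285, revised November 2026.
\bibitem{keedwell} A. D. Keedwell, On $R$-sequenceability and $R_h$-sequenceability of groups, \textit{Ann. Discrete Math.} 18 (1983), 535--548.
\bibitem{mp} A. M\"uyesser and A. Pokrovskiy, A random Hall--Paige conjecture, arXiv:2204.09666.
\bibitem{ollis} M. A. Ollis, Sequenceable groups and related topics, \textit{Electron. J. Combin.}, Dynamic Survey DS10, version 3 (2025).
\bibitem{ps} A. Pastine and M. V. Soldera Ruiz, On $R$-sequenceability of odd ordered groups, arXiv:2606.27208.
\bibitem{ringel} G. Ringel, Cyclic arrangements of the elements of a group, \textit{Notices Amer. Math. Soc.} 21 (1974), A95--96.
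\bibitem{rob} D. J. S. Robinson, \textit{A Course in the Theory of Groups}, 2nd ed., Springer, 1996.
\bibitem{wl} C.-D. Wang and P. A. Leonard, More on sequences in groups, \textit{Australas. J. Combin.} 21 (2000), 187--196.
\end{thebibliography}

\end{document}
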